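\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}
\title{Loss of coherence of a Tonks-Girardeau gas in a moving optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a Tonks-Girardeau gas loses its coherence when the optical lattice holding it is suddenly set into motion. Working in the continuum and in the thermodynamic limit, we prove that at every lattice depth, filling and non-zero speed the one-body density matrix relaxes to one that decays exponentially. For incommensurate fillings and speeds away from Bragg resonances we obtain the exact decay exponent at every ratio of time to distance, and with it the exact coherence length of the steady state. For a slow lattice with less than one atom per site, the inverse of this length is proportional to the square of the speed and to the quantum metric integrated over the Fermi sea.
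\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Ultracold bosons in narrow waveguides can be made to repel so strongly that they realise the Tonks-Girardeau (TG) gas \cite{Paredes,Kinoshita}, and an optical lattice then selects one of two very different ground states. With an integer number of atoms per site the gas is pinned into an insulator, which at unit filling happens for any lattice depth \cite{Buchler,Haller}. At other fillings it remains gapless and has slowly decaying phase correlations, like the free TG gas \cite{Lenard64}. Mikkelsen, Fogarty and Busch \cite{MFB} mapped out these phases numerically on a ring of 50 sites and probed them by suddenly rotating the lattice, following earlier work on a rotating barrier \cite{Schenke}. They found that the time-averaged coherence behaves essentially like the static one. Their speed was of the order of the inverse circumference, which leaves open what happens to a long gas when the lattice moves at a fixed speed.

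Exponential loss of coherence is known after other quenches of the TG gas, such as the release from a trap \cite{Collura}, the quench from a condensate \cite{Kormos,DeNardis} and the removal of a lattice \cite{Cartarius}. In all of these the gas evolves without a lattice, while quenches of hard-core bosons in superlattices have been studied numerically \cite{Rigol}. More is known for spin chains. Calabrese, Essler and Fagotti obtained the decay exponent of the Ising order parameter correlations at a fixed ratio of time to distance \cite{CEF}, a result with a semiclassical interpretation \cite{SachdevYoung,RiegerIgloi}, and a hydrodynamic theory gives such exponents for stationary states of the XX chain \cite{Doyon}. Closest to our formula is the conjecture of Bastianello and Calabrese \cite{Bastianello} for several correlated species of quasiparticles. They tested it numerically on a modulated Ising chain and found that it requires an ordered initial state. The TG gas has no such order, and it has Fermi points and infinitely many bands. The theorem of Basor, Ehrhardt and Virtanen on block Toeplitz determinants with jumps \cite{BEV} does not apply either. It concerns a fixed finite matrix symbol and excludes jumps across which an eigenvalue changes sign, which is what happens at a Fermi point.

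In this work we prove a quasiparticle formula for the coherence of the continuum TG gas in a moving lattice of any depth. The formula is an upper bound at all fillings and speeds, and shows that the coherent phase of \cite{MFB} does not survive at any fixed non-zero speed. Our main result is that it is exact at incommensurate filling and away from Bragg resonances. The difficulty lies in the lower bound, since the density matrix is a minor of an indefinite operator and could be exponentially smaller than the formula suggests. We exclude this by showing that it would force the filling to be an integer.

In Section \ref{sec:model} we set up the model and the determinant representation of the density matrix. In Section \ref{sec:driven} we state the decay law and discuss the steady state and the limit of slow motion, and we conclude in Section \ref{sec:conclusions}. The Appendix contains the proof.

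\section{Basic model}
\label{sec:model}

We consider $N$ impenetrable bosons of mass $m$ on a ring of $M$ lattice sites and take $N,M\to\infty$ with $N/M\to F>0$. We set $\hbar=2m=1$ and measure lengths in lattice periods, so that the lattice wavevector is $k_l=\pi$ and the recoil energy is $E_r=\pi^2$. The single-particle Hamiltonian is
\begin{equation}
 h=-\partial_x^2+V(x),\qquad V(x)=V_0\cos^2(\pi x),\qquad V_0>0 .
\end{equation}
The theorem below holds equally for any non-constant trigonometric polynomial $V\geq0$ of period one.

An operator that commutes with the translation $U$ by one site decomposes into operators on periodic functions, one for each quasi-momentum $k$. For $h$ these are $h(k)=(-\rmi\partial_x+k)^2+V$, with bands $E_1(k)\leq E_2(k)\leq\dots$, normalised eigenfunctions $u_b(k)$ and projectors $\Pi_b(k)$. The levels are simple for $k\notin\pi\mathbb{Z}$, and $E_b$ and $\Pi_b$ are analytic on $(-\pi,0)$ and $(0,\pi)$ and continue analytically through the end points \cite{ReedSimon}. By the Bose-Fermi mapping \cite{Girardeau,GirardeauWright} the ground state is described by the projector $P(k)$ onto the levels below the Fermi energy, with $\int_{-\pi}^{\pi}\Tr P(k)\,\rmd k/2\pi=F$.

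For $t>0$ the potential is $V(x-vt)$. In the frame of the lattice the orbitals evolve with $h$, but start with an extra factor $\rme^{-\rmi qx}$, where $q=mv/\hbar$ \cite{Schenke,MFB}. The fermionic density matrix $K_t$ in this frame is therefore given by
\begin{equation}
 K_t(k)=\rme^{-\rmi th(k)}Q(k)\rme^{\rmi th(k)},\qquad Q(k)=P(k+q).
 \label{eq:Kt}
\end{equation}
The band occupations $n_b(k)=\langle u_b(k),Q(k)u_b(k)\rangle$ are conserved. As $t\to\infty$ the kernel of $K_t$ converges locally uniformly to that of the steady state
\begin{equation}
 K_\infty(k)=\sum_b n_b(k)\Pi_b(k),
\end{equation}
see \ref{app:analytic}. We write $K$ for any of the $K_t$ with $0\leq t\leq\infty$.

The bosonic density matrix $\rho_1(x,y;t)$ is Lenard's Fredholm minor \cite{Lenard66}. Let $e_x=K^{1/2}\delta_x\in L^2(\mathbb{R})$, so that $\langle e_x,e_y\rangle=K(x,y)$, and define for an interval $I$
\begin{equation}
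 B_I=\int_I|e_s\rangle\langle e_s|\,\rmd s,\qquad A_I=1-2B_I .
\end{equation}
Then $0\leq B_I\leq1$, and for $x<y$
\begin{equation}
 \rho_1(x,y;t)=\det(A_I)\,\langle e_x,A_I^{-1}e_y\rangle,\qquad I=[x,y],
 \label{eq:lenard}
\end{equation}
which is understood by continuity when $A_I$ is singular. Returning to the laboratory frame only shifts the arguments and changes the phase. Since $\rho_1$ is modulated within each site, we measure the coherence between two sites a distance $r\in\mathbb{N}$ apart by
\begin{equation}
 \varrho(r,t)=\max\{|\rho_1(x,y;t)|:\ 0\leq x\leq1,\ r\leq y\leq r+1\}.
\end{equation}

\section{Coherence in the driven lattice}
\label{sec:driven}

\subsection{Preliminary consideration - Bragg resonances}

The sudden motion distributes each initial Bloch state over the bands. We call the drive \emph{off resonance} if the Brillouin zone can be cut into finitely many intervals, and a finite set of bands chosen on each, such that the projector $\Pi(k)$ onto the chosen bands obeys
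\begin{equation}
 \sigma=\sup_{k\notin\pi\mathbb{Z}}\|Q(k)-\Pi(k)\|<1/\sqrt2 .
 \label{eq:offres}
\end{equation}
For $F<1$ this means that every occupied state keeps more than half of its weight in a single band, with a uniform margin.

At any depth and any non-integer $F$, condition \eref{eq:offres} holds on an interval of speeds around zero. Indeed, the Fermi energy then lies strictly inside band $\lceil F\rceil$, and the zone consists of two closed arcs on which $P(k)$ projects onto the lowest $\lceil F\rceil$ and $\lfloor F\rfloor$ bands. On each arc these bands are separated from the others by a gap, so that their projector is analytic near the arc. Choosing the same bands for $\Pi$ gives $\sigma=O(|q|)$.

The speed need not be small. Let $F<1$ and suppose that the shifted Fermi sea $[-\pi F-q,\pi F-q]$ contains no non-zero multiple of $\pi$. The relevant free levels are then non-degenerate, and $\sigma\to0$ as $V_0\to0$. In sufficiently shallow lattices the condition therefore covers any speed below the first Bragg resonance at $\hbar k_l(1-F)/m$.

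\subsection{The decay exponent}

Let $\chi$ be the indicator function of $[0,1]$ and let $D(k)=\sum_bE_b'(k)\Pi_b(k)$ be the group velocity operator. For $0\leq\tau<\infty$ we define
\begin{equation}
 \fl\Phi(\tau)=-\int_{-\pi}^{\pi}\frac{\rmd k}{2\pi}\int_{-\infty}^{\infty}\rmd X\,
 \ln\left|\det\left[1-2Q(k)\,\chi\bigl(X+\tau D(k)\bigr)\,Q(k)\right]\right| ,
 \label{eq:Phi}
\end{equation}
where the determinant has size at most $\lceil F\rceil$. For the steady state we define
\begin{equation}
 \Phi(\infty)=-\sum_{b=1}^\infty\int_{-\pi}^{\pi}\frac{\rmd k}{2\pi}\ln|1-2n_b(k)| .
 \label{eq:Phiinf}
\end{equation}
Both integrands have a fixed sign, so that $\Phi$ is well defined in $[0,\infty]$.

\begin{theorem}
\label{thm:main}
Let $r\to\infty$, either with $t_r/r\to\tau\in[0,\infty)$, or with $t_r=\tau=\infty$.
\begin{enumerate}
\item For every lattice depth, filling and speed,
\begin{equation}
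 \limsup_{r\to\infty}\frac1r\ln\varrho(r,t_r)\leq-\Phi(\tau),
 \label{eq:upper}
\end{equation}
and $\Phi(\tau)>0$ whenever $v\neq0$ and $\tau>0$.
\item If $F$ is not an integer and the drive is off resonance, then $\Phi(\tau)$ is finite and
\begin{equation}
 \lim_{r\to\infty}\frac1r\ln\varrho(r,t_r)=-\Phi(\tau).
 \label{eq:exact}
\end{equation}
\end{enumerate}
\end{theorem}

For $F<1$ the projector $Q(k)$ has rank at most one, and \eref{eq:Phi} becomes
\begin{equation}
 \fl\Phi(\tau)=-\int_{-\pi F-q}^{\pi F-q}\frac{\rmd k}{2\pi}\int_{-\infty}^{\infty}\rmd X\,
 \ln\Bigl|1-2\sum_bn_b(k)\,\chi\bigl(X+\tau E_b'(k)\bigr)\Bigr| .
 \label{eq:Phione}
\end{equation}
This has the interpretation familiar from \cite{CEF,RiegerIgloi,Bastianello}. An atom starting at $rX$ is split into components that travel with the different band velocities. It contributes a minus sign if it lies between the two points at which the coherence is measured, and the argument of the logarithm is the mean of this sign. Coherence is lost when some components are inside the interval and others are outside.

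The restriction to non-integer filling in (ii) is needed. At $v=0$ we have $\Phi=0$, whereas the correlations of the pinned gas decay exponentially \cite{MFB}.

\subsection{Steady state and coherence length}

By part (i), $\rho_1(x,y;\infty)$ decays exponentially for every $v\neq0$. By the Schur test it is then the kernel of a bounded operator on the whole line. Its largest eigenvalue $\lambda_0$ on a window containing $N$ atoms therefore stays bounded as $N\to\infty$, in contrast to the growth $\lambda_0\sim\sqrt N$ that characterises the coherent phase. The momentum distribution is analytic in a strip around the real axis, so that neither the central peak nor the back-scattering peaks at multiples of $2k_l$ are singular.

Under the conditions of part (ii) the coherence length is exactly
\begin{equation}
 \xi=1/\Phi(\infty),
\end{equation}
and is determined by the overlaps of single-particle Bloch functions alone.

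\subsection{Slowly moving lattices}

Let $F<1$ and let $q$ be small. Writing $\chi_b=\chi(X+\tau E_b')$ and using $\sum_bn_b=1$, the modulus in \eref{eq:Phione} equals $1-2\sum_{b\geq2}n_b|\chi_b-\chi_1|$. The integral of $|\chi_b-\chi_1|$ over $X$ is $2\min(1,\tau|E_b'-E_1'|)$. Moreover, for $b\geq2$ we have $n_b=q^2|\langle u_b,\partial_ku_1\rangle|^2$, with errors whose sum is $O(|q|^3)$. Expanding the logarithm gives
\begin{equation}
 \fl\Phi(\tau)=\frac{2q^2}{\pi}\int_{-\pi F}^{\pi F}\rmd k\sum_{b\geq2}
 |\langle u_b,\partial_ku_1\rangle|^2\min\bigl(1,\tau|E_b'-E_1'|\bigr)+O(|q|^3).
\end{equation}
The contribution of each band to the exponent $r\Phi(t/r)$ thus grows linearly in time until $t=r/|E_b'-E_1'|$ and then saturates. The same expansion of \eref{eq:Phiinf} gives
\begin{equation}
 \xi^{-1}=\frac{2q^2}{\pi}\int_{-\pi F}^{\pi F}g(k)\,\rmd k+O(|q|^3),
 \label{eq:metric}
\end{equation}
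where $g=\sum_{b\geq2}|\langle u_b,\partial_ku_1\rangle|^2$ is the quantum metric of the lowest band \cite{Provost}.

In a shallow lattice, first-order perturbation theory gives $g\simeq(V_0/16\pi)^2[(\pi-k)^{-4}+(\pi+k)^{-4}]$, and hence
\begin{equation}
 \xi^{-1}\simeq\frac1{192}\left(\frac{q}{k_l}\right)^2\left(\frac{V_0}{E_r}\right)^2
 \left[\frac1{(1-F)^3}-\frac1{(1+F)^3}\right].
\end{equation}
The loss of coherence is therefore strongly enhanced close to commensurability. For a deep lattice we can estimate $g$ by the variance of the harmonic ground state of one well, which gives $\xi^{-1}\approx2F(q/k_l)^2(E_r/V_0)^{1/2}$. For the values $F=2/5$, $V_0=20E_r$ and $q=2.9\pi/50$ used in \cite{MFB} this estimate is $\xi\approx1700$ sites, which accounts for the absence of any visible decay on a ring of 50 sites. At the recoil velocity, $q=k_l$, it is only five to six sites.

\section{Conclusion}
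\label{sec:conclusions}

We have shown that a suddenly moving lattice destroys the quasi-long-range order of a TG gas at every depth and every non-zero speed. At incommensurate filling and off resonance we have obtained the exact decay exponent, both while the correlations spread and in the steady state. The coherence length diverges as $v^{-2}$ for slow motion, so that a ring driven at a speed of order $1/M$ is far too short to show the effect.

These predictions concern the decay of the one-body correlations and the width of the momentum peaks, which are accessible in one-dimensional lattice experiments \cite{Vatre}. Measuring $\xi$ as a function of filling would give the quantum metric through \eref{eq:metric}. The proof of \eref{eq:exact} uses only the analyticity of the initial Bloch functions and condition \eref{eq:offres}, and so applies also to a sudden change of the lattice depth. At resonant speeds and at integer filling we have proved only the upper bound, and we have not determined the prefactor of the exponential. These questions and the extension to finite interactions remain open.

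\appendix
\section{Detailed derivation of the decay exponent}
\label{sec:app}

In this appendix we prove Theorem \ref{thm:main}. The first three parts establish the regularity of the orbitals, the limiting distribution of the eigenvalues of $A_I$ and the upper bound. The last three give the lower bound. We count the eigenvalues close to zero, show that they can be kept away from zero, and finally bound the matrix element in \eref{eq:lenard} from below. Constants $C$ may depend on $V$, $F$ and $q$, but never on $r$ or $t$.

\subsection{Analyticity and the steady state}
\label{app:analytic}

\begin{lemma}
\label{lem:analytic}
The vector $e_z$ extends to an entire function of $z$. For every $W>0$ there is a $C_W$ such that $\|e_z\|\leq C_W$ for $|\mathrm{Im}\,z|\leq W$ and all $t\in[0,\infty]$. If $1_Z$ projects onto a set $Z$ of quasi-momenta, then $\|1_Ze_x\|^2\leq C|Z|$ for real $x$.
\end{lemma}

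\noindent\emph{Proof.} Let $V$ have degree $d$ and Fourier coefficients $V_l$. The plane-wave amplitudes $c_p$ of the Bloch function in band $b$, with $p\in k+2\pi\mathbb{Z}$, obey
\[
 (p^2-E_b)c_p=-\sum_{|l|\leq d}V_l\,c_{p-2\pi l}.
\]
Since $|p^2-E_b|\geq(|p|-\sqrt{E_b})^2$, for any $\epsilon>0$ we have $|c_p|\leq\epsilon\max_{|l|\leq d}|c_{p-2\pi l}|$ once $\bigl||p|-\sqrt{E_b}\bigr|$ exceeds a constant depending on $\epsilon$. We iterate this from $|c_p|\leq1$ and use $\sqrt{E_b}=\pi b+O(1)$, which follows from the min-max principle. This gives $|c_p|\leq C_W\exp(-W\bigl||p|-\pi b\bigr|)$ for every $W$.

It follows that $|u_b(k,z)|\leq C_W\rme^{\pi Wb}$ for $|\mathrm{Im}\,z|\leq W$. Since $Q(k)$ is spanned by some of the $u_a(k+q)$ with $a\leq\lceil F\rceil$, it also follows that $n_b(k)\leq C_W\rme^{-Wb}$ for every $W$. In the basis $u_b(k)$, the matrix elements of $K_t^{1/2}=K_t$ are bounded by $\sqrt{n_bn_{b'}}$, and $K_\infty^{1/2}$ is diagonal with entries $\sqrt{n_b}$. The band expansion of $e_z$ therefore converges absolutely in every strip, uniformly in $k$ and $t$, and all the claims follow. \proofend

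We also need that $E_b'\neq E_{b'}'$ almost everywhere for $b\neq b'$. Otherwise, by analyticity, $E_b-E_{b'}$ would be a non-zero constant on an interval. The Hill discriminant $\Delta$, an entire function with $\Delta(E_b(k))=2\cos k$, would then have a real period. This is impossible because $\Delta(E)\to\infty$ as $E\to-\infty$.

The terms with $b\neq b'$ in the kernel of $K_t$ thus vanish as $t\to\infty$ by the Riemann-Lebesgue lemma, and Lemma \ref{lem:analytic} makes the convergence to $K_\infty$ locally uniform. By Hadamard's inequality, the Fredholm series for \eref{eq:lenard} is continuous under locally uniform convergence of the kernel. This justifies the limit $t\to\infty$ of $\rho_1$. It also justifies the thermodynamic limit, since the kernel on the ring is a Riemann sum for that of \eref{eq:Kt}.

\subsection{Distribution of the eigenvalues}

The next lemma is the quasiparticle picture at the level of traces. As in \cite{CEF}, it is obtained from the moments.

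\begin{lemma}
\label{lem:szego}
Let $\phi(s)/s$ be continuous on $[0,1]$. For $\tau<\infty$, uniformly in $x\in[0,1]$ and $y\in[r,r+1]$,
\begin{equation}
 \frac1r\Tr\phi(B_{[x,y]})\to\int_{-\pi}^{\pi}\frac{\rmd k}{2\pi}\int\rmd X\,
 \Tr\phi\bigl(Q\,\chi(X+\tau D)\,Q\bigr).
 \label{eq:szego}
\end{equation}
In the steady state the limit is $\sum_b\int_{-\pi}^{\pi}\phi(n_b)\,\rmd k/2\pi$.
\end{lemma}

\noindent\emph{Proof.} For $\phi(s)=s$ both sides give $F$. By polynomial approximation of $\phi(s)/s$ it therefore suffices to treat $\Tr B_I^n=\Tr(1_IK)^n$ with $n\geq2$, where $1_I$ is the indicator function of $I$. We replace $1_I$ by $f(x/r)$, and $\chi$ by $f$, for a smooth $0\leq f\leq1$ of compact support. Trace norm estimates show that this changes each side by at most $Cn\|f-\chi\|_{L^1}+o(1)$.

We insert $f(X)=\int\hat f(p)\rme^{\rmi pX}\rmd p$ in $n-1$ of the factors and move the exponentials to the left. Here $K\rme^{\rmi sx}=\rme^{\rmi sx}K^{(s)}$ with $K^{(s)}(k)=K(k+s)$. With $s_j=(p_{j+1}+\dots+p_{n-1})/r$ and $s_{n-1}=0$ we obtain
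\[
 \Tr\bigl(f(x/r)K\bigr)^n=\int\prod_{j=1}^{n-1}\hat f(p_j)\,\rmd p_j\int\rmd x\,f(x/r)\,\rme^{\rmi s_0x}\omega(x),
\]
where $\omega$ is the diagonal of the kernel of $K^{(s_0)}\cdots K^{(s_{n-1})}$. This function is periodic and, by Lemma \ref{lem:analytic}, uniformly bounded. Its mean is $\int\Tr\prod_jK(k+s_j)\,\rmd k/2\pi$. For fixed $p_j$ the $x$ integral divided by $r$ equals this mean times $\int f(X)\rme^{\rmi X\bar p}\rmd X$, up to $o(1)$, where $\bar p=\sum_jp_j$.

For almost every $k$ we have $Q(k+s_j)\to Q(k)$ in trace norm, and
\[
 \rme^{\rmi t_rh(k+s_{j-1})}\rme^{-\rmi t_rh(k+s_j)}\to\rme^{\rmi\tau p_jD(k)}
\]
strongly, as one sees by acting on each $u_b(k)$. Hence
\[
 \Tr\prod_jK(k+s_j)\to\Tr\left[Q\,\rme^{\rmi\tau p_1D}Q\cdots\rme^{\rmi\tau p_{n-1}D}Q\,\rme^{-\rmi\tau\bar pD}\right].
\]
We now use dominated convergence and the identity
\[
 \int f(X)\,\rme^{\rmi\bar p(X-\tau D)}\rmd X=\int f(X+\tau D)\,\rme^{\rmi\bar pX}\rmd X .
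\]
Each $p_j$ integral then gives a factor $f(X+\tau D)$, which proves \eref{eq:szego}. In the steady state the trace simply tends to $\Tr K_\infty(k)^n$. \proofend

\subsection{The upper bound}

Let $\alpha_1(I)\leq\alpha_2(I)\leq\dots$ be the eigenvalues of $A_I$. They lie in $[-1,1]$, and do not increase when $I$ is enlarged. For $0<\kappa<1$ put $\phi_\kappa(s)=\ln\max(|1-2s|,\kappa)$. The eigenvalues of $\det(A_I)A_I^{-1}$ are products of the $\alpha_j$ with one factor omitted, so that \eref{eq:lenard} gives
\[
 |\rho_1(x,y;t)|\leq C\kappa^{-1}\exp\Tr\phi_\kappa(B_I).
\]
Lemma \ref{lem:szego} and monotone convergence as $\kappa\to0$ yield \eref{eq:upper}.

Suppose that $q\neq0$, $\tau>0$ and $\Phi(\tau)=0$. For finite $\tau$, the operator $Q\chi(X+\tau D)Q$ is then a projector for almost all $(k,X)$, which means that $Q$ commutes with $\chi(X+\tau D)$. As the velocities are distinct, $Q(k)$ commutes with every $\Pi_b(k)$ for almost all $k$. For $\tau=\infty$ the same follows from $n_b\in\{0,1\}$.

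The finite-dimensional range of $Q(k)$ is then invariant under both $h(k)$ and $h(k+q)$. It is therefore invariant under their difference, hence under $\partial_x$, and hence under multiplication by $V$. A non-constant trigonometric polynomial has no eigenfunctions, so $Q(k)=0$ almost everywhere. This contradicts $F>0$ and completes the proof of part (i).

\subsection{Counting the eigenvalues near zero}

From now on we assume \eref{eq:offres} and take $r$ sufficiently large.

\begin{lemma}
\label{lem:count}
There are $c\in(0,1)$ and $C_1>0$ such that, for $2\leq|I|\leq2r$, the number of $\alpha_j(I)<-c$ and the number of $\alpha_j(I)\leq c$ both differ from $F|I|$ by at most $C_1\ln r$.
\end{lemma}

\noindent\emph{Proof.} Since $\Pi$ commutes with $h$, we have $\|K_t-\Pi\|\leq\sigma$ at all finite times. For a unit vector $f$ it follows that $\langle f,Kf\rangle\geq1-\sigma^2$ if $\Pi f=f$, and $\langle f,Kf\rangle\leq\sigma^2$ if $\Pi f=0$. These inequalities pass to the weak limit $K_\infty$. As $\sigma^2<1/2$ and $\|K\|\leq1$, there are $c>0$ and $\epsilon_0\in(0,1/2)$ such that
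\begin{eqnarray*}
 \langle f,\Pi f\rangle\geq1-\epsilon_0&\quad\Rightarrow\quad&\langle f,Kf\rangle>(1+c)/2,\\
 \langle f,\Pi f\rangle\leq\epsilon_0&\quad\Rightarrow\quad&\langle f,Kf\rangle<(1-c)/2 .
\end{eqnarray*}
The operators $B_I$ and $1_IK1_I$ have the same non-zero eigenvalues. Let $S=1_I\Pi1_I$. By the min-max principle, both numbers in the lemma lie between the number of eigenvalues of $S$ in $[1-\epsilon_0,1]$ and the number in $(\epsilon_0,1]$. As in Landau's argument \cite{Landau}, each of these differs from $\Tr S$ by at most $\Tr(S-S^2)/\epsilon_0$.

Since $\sigma<1$, the ranks of $\Pi(k)$ and $Q(k)$ agree, and $\Tr S=F|I|+O(1)$. The block of $\Pi$ between two sites at distance $n$ is the $n$th Fourier coefficient of a piecewise continuously differentiable function of $k$. Its Hilbert-Schmidt norm is thus $O(1/|n|)$. Summing the squares gives $\Tr(S-S^2)=\|1_I\Pi(1-1_I)\|_2^2=O(\ln r)$. \proofend

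In particular, at most $\ell=\lceil2C_1\ln r\rceil$ eigenvalues lie in $[-c,c]$.

\subsection{Keeping the eigenvalues away from zero}

We use the following form of the classical two-constants estimate.

\begin{lemma}
\label{lem:small}
Fix $C_0>0$. Let $f$ be entire, with $|f|\leq C_W$ on every strip $|\mathrm{Im}\,z|\leq W$. Suppose that $|f|\leq\delta\leq1$ on a real interval of length $\epsilon\leq1$. Then at all real points within distance $C_0\ln r$ of the interval
\[
 |f|\leq C\delta^{\theta},\qquad\theta=\frac{r^{-1/10}}{1+\ln(1/\epsilon)} .
\]
Here $C$ and the required size of $r$ depend only on $C_0$ and the $C_W$.
\end{lemma}

\noindent\emph{Proof.} Take $W=10\pi C_0$ and $C_W\geq1$. Let $\mathcal{G}(z)$ be the average of $\ln|\coth(\pi(z-a)/4W)|$ over $a$ in the interval. This function is harmonic in the strip away from the interval, and vanishes on the edges of the strip and at infinity. On the interval it is at most $\mathcal{G}_*=C(1+\ln(1/\epsilon))$. The maximum principle for $\ln|f/C_W|+(\mathcal{G}/\mathcal{G}_*)\ln(1/\delta)$ gives $|f|\leq C_W\delta^{\mathcal{G}/\mathcal{G}_*}$. Since $\ln\coth s\geq2\rme^{-2s}$, we have $\mathcal{G}\geq2\rme^{-\pi/2W}r^{-1/20}$ at the points in question, and so $\mathcal{G}/\mathcal{G}_*\geq\theta$ for large $r$. \proofend

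The next step is an estimate of Wegner type \cite{Wegner}, in which the end points of the interval play the role of the random parameter. We set $\eta=\exp(-r^{1/5})$.

\begin{lemma}
\label{lem:wegner}
There is an $s\in[0,1/2]$ such that neither $A_{[1-s,r+s]}$ nor $A_{[-s,r+s]}$ has an eigenvalue in $[-\eta,\eta]$.
\end{lemma}

\noindent\emph{Proof.} Let $I=[x,y]$ with $r-1\leq|I|\leq r+1$, and let $I'=[x-1/r,y+1/r]$. We claim that $|\alpha_j(I)|$ and $|\alpha_j(I')|$ cannot both be at most $\eta$. This implies the lemma. Indeed, in each of the two families $\alpha_j$ is monotone in $s$, and so stays in $[-\eta,\eta]$ on a set of length at most $1/r$. By Lemma \ref{lem:count} only $O(\ln r)$ indices $j$ can enter this window, so the excluded $s$ have measure $O(r^{-1}\ln r)$.

Suppose that the claim fails. Choose a unit vector $f$ in the span of the first $j$ eigenvectors of $A_I$ and orthogonal to the first $j-1$ eigenvectors of $A_{I'}$. Then
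\[
 -\eta\leq\langle f,A_{I'}f\rangle\leq\langle f,A_If\rangle\leq\eta .
\]
On this span $0\leq\eta-A_I\leq2$, so that $\|(\eta-A_I)f\|^2\leq4\eta$ and $\|A_If\|\leq3\sqrt\eta$. The entire function $\varphi(z)=\langle e_{\bar z},f\rangle$ obeys $\int_{I'\setminus I}|\varphi|^2\leq\eta$. Its derivative is bounded on the real axis, and so $|\varphi|\leq\eta^{1/4}$ on $I'\setminus I$. Lemma \ref{lem:small} with $\epsilon=1/r$ then gives
\[
 |\varphi|\leq C\exp\left(-\frac{r^{1/10}}{4+4\ln r}\right)\qquad\mbox{on }[x-\ell,x]\cup[y,y+\ell].
\]

The intervals $I_i=[x-\ell+i,y+i]$, $i=0,\dots,\ell$, contain $I$ and are integer translates of each other, so that $A_{I_i}=U^iA_{I_0}U^{-i}$. Using $\|(B_{I_i}-B_I)f\|^2\leq\int_{I_i\setminus I}|\varphi|^2$ we find
\[
 \|A_{I_0}U^{-i}f\|=\|A_{I_i}f\|\leq\exp(-r^{1/20}),\qquad i=0,\dots,\ell .
\]
At most $\ell$ eigenvalues of $A_{I_0}$ lie in $[-c,c]$. There is therefore a non-zero polynomial $p$ of degree at most $\ell$ for which $p(U^{-1})f$ is orthogonal to the corresponding eigenvectors. We normalise it as $p(z)=\prod_a(z-z_a)/(1+|z_a|)$, so that the moduli of its coefficients sum to at most one. Then
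\begin{equation}
 c\,\|p(U^{-1})f\|\leq\exp(-r^{1/20}).
 \label{eq:polysmall}
\end{equation}

On the other hand, $p(U^{-1})$ acts as multiplication by $p(\rme^{\rmi k})$. For $z_a\neq0$ the corresponding factor has modulus at least $|\rme^{\rmi k}-z_a/|z_a||/2$, and for $z_a=0$ it has modulus one. Thus $|p(\rme^{\rmi k})|\geq r^{-2\ell}$ outside a set $Z$ of measure $O(\ell/r^2)$. By Lemma \ref{lem:analytic},
\[
 \|B_I^{1/2}1_Z\|^2\leq\int_I\|1_Ze_s\|^2\rmd s\leq C|I||Z|\leq1/16,
\]
while $\|B_I^{1/2}f\|^2\geq(1-\eta)/2\geq1/4$. Hence $\|(1-1_Z)f\|\geq1/4$ and $\|p(U^{-1})f\|\geq r^{-2\ell}/4$. Since $\ell=O(\ln r)$, this contradicts \eref{eq:polysmall}. \proofend

\subsection{The lower bound at incommensurate filling}

We now show that the two ends of the interval cannot decouple unless $F$ is an integer. The idea is that of the Lieb-Schultz-Mattis argument \cite{LSM}, applied here to the number of negative eigenvalues of $A_I$.

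Let $I=[x,y]=[1-s,r+s]$ with $s$ from Lemma \ref{lem:wegner}, and put $\epsilon=\eta^2$. We call $(x',y')$ \emph{admissible} if $x'\in[x-\epsilon,x]$ and $y'\in[y,y+\epsilon]$. For $I'=[x',y']$ with admissible end points, $\|A_{I'}-A_I\|\leq C\epsilon$ and hence $\|A_{I'}^{-1}\|\leq2/\eta$. We write $G_{I'}(u,w)=\langle e_u,A_{I'}^{-1}e_w\rangle$.

\begin{lemma}
\label{lem:lsm}
If $F$ is not an integer, then $|G_{[x',y']}(x',y')|>\delta:=\exp(-r^{9/10})$ for some admissible $(x',y')$.
\end{lemma}

\noindent\emph{Proof.} Suppose that $|G_{[x',y']}(x',y')|\leq\delta$ for all admissible pairs.

\emph{Step 1: the ends decouple.} Let $\gamma$ be the maximum of $|G_{[x',y']}(u,w)|$ over admissible $(x',y')$ and $(u,w)$. With $I'=[x',y']$ and $I''=[u,w]$, the resolvent identity gives
\[
 |G_{I'}(u,w)-G_{I''}(u,w)|\leq2\int_{I'\triangle I''}|G_{I'}(u,a)|\,|G_{I''}(a,w)|\,\rmd a .
\]
The symmetric difference $I'\triangle I''$ has length at most $2\epsilon$. For each $a$ in it, one factor connects the two ends and is at most $\gamma$, while the other is at most $C/\eta$. Hence $\gamma\leq\delta+C\eta\gamma$, and $\gamma\leq2\delta$.

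Put $J=\lceil3C_1\ln r/\mathrm{dist}(F,\mathbb{Z})\rceil$. The function $\eta\langle e_{\bar u},A_I^{-1}e_w\rangle$ is entire in $u$ and $w$ and bounded on products of strips, uniformly in $r$. We apply Lemma \ref{lem:small} first in $u$ and then in $w$, with $\theta\geq r^{-3/10}/3$. As $\delta^{\theta^2}\leq\exp(-r^{3/10}/9)$, we obtain
\begin{equation}
 |G_I(u,w)|\leq\eta^5\qquad\mbox{for }u\in[x-1,x],\ w\in[y,y+J].
 \label{eq:decouple}
\end{equation}

\emph{Step 2: adding a site on the left has an effect independent of the right end.} Let $A_i=A_{[x,y+i]}$ for $i=0,\dots,J$. Together these operators have at most $\ell(J+1)$ eigenvalues in $[-c,c]$. We can therefore choose $\alpha\in[0,\eta^6]$ at a distance of at least $\eta^6/r$ from all their spectra. Put $H_i=(A_i-\alpha)^{-1}$, and let $\nu(I')$ be the number of eigenvalues of $A_{I'}$ below $\alpha$.

Define $L\psi=\sqrt2\int_{x-1}^{x}\psi(a)e_a\,\rmd a$, and define $R_i$ in the same way on $[y,y+i]$. These operators have norm at most $\sqrt2$, and
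\[
 A_{[x-1,y+i]}=A_i-LL^\dagger,\qquad A_i=A_0-R_iR_i^\dagger .
\]
By the Birman-Schwinger principle, $\nu([x-1,y+i])-\nu([x,y+i])$ is the number of negative eigenvalues of $T_i=1-L^\dagger H_iL$. This follows by comparing the two Schur complements of the block operator with diagonal entries $A_i-\alpha$ and $1$ and off-diagonal entry $L$.

We have $T_0^{-1}=1+L^\dagger(A_{[x-1,y]}-\alpha)^{-1}L$, so that $\|T_0^{-1}\|\leq5/\eta$ by Lemma \ref{lem:wegner}. From \eref{eq:decouple} and $\|H_0-A_0^{-1}\|\leq2\eta^4$ we find $\|L^\dagger H_0R_i\|\leq5\eta^4$. The identity
\[
 H_i-H_0=H_0R_i(1+R_i^\dagger H_iR_i)R_i^\dagger H_0
\]
then gives $\|T_i-T_0\|\leq25\eta^8(1+2r\eta^{-6})<\eta/5$. All the $T_i$ therefore have the same number $n$ of negative eigenvalues.

\emph{Step 3: the filling is an integer.} The intervals $[x-1,y+i]$ and $[x,y+i+1]$ differ by a lattice translation. Step 2 thus gives $\nu([x,y+i+1])-\nu([x,y+i])=n$ for each $i$, and so
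\[
 \nu([x,y+J])-\nu([x,y])=nJ .
\]
By Lemma \ref{lem:count} the left-hand side differs from $FJ$ by at most $2C_1\ln r$. Since $n$ is an integer, this contradicts the choice of $J$. \proofend

To finish, let $I'=[x',y']$ be given by Lemma \ref{lem:lsm}. Its end points lie in $[0,1]$ and $[r,r+1]$. All eigenvalues of $A_{I'}$ have modulus at least $\eta/2$, and at most $\ell$ of them lie in $[-c,c]$. Equation \eref{eq:lenard} therefore gives
\[
 \ln\varrho(r,t_r)\geq\Tr\phi_c(B_{I'})-\ell\ln(2/\eta)-r^{9/10}.
\]
The last two terms are $o(r)$. By Lemma \ref{lem:szego}, $r^{-1}\Tr\phi_c(B_{I'})$ has a finite limit, and this limit is at least $-\Phi(\tau)$ because $\phi_c(s)\geq\ln|1-2s|$. Together with \eref{eq:upper} this shows that $\Phi(\tau)$ is finite and that \eref{eq:exact} holds, which proves part (ii).

\end{document}
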